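\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\title{A short proof of the fixed-size spectral bound\\ for $kK_3$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Yamini proved that, for fixed $k\ge2$ and large $m$, every
$kK_3$-free graph $G$ with $m$ edges satisfies
\[
\lambda(G)\le (k-1)+\sqrt{m-k(k-1)},
\]
with equality exactly when $G$ is, apart from isolated vertices, the join
of $K_{2k-1}$ and an independent set. We give a short, self-contained
proof by counting triangles. The traces of the square and the cube of the
adjacency matrix show that a graph reaching the bound has many triangles.
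An elementary count shows that a $kK_3$-free graph with so many triangles
has a $(2k-1)$-clique containing an edge of every triangle. For such
graphs the bound and its equality case follow from a row-sum estimate.
The proof includes the case $k=2$ and works for all $m\ge(5k)^8$.
\end{abstract}

\section{Introduction}

We work with finite simple graphs. For a graph $G$, we write $m=e(G)$ for
the number of edges and $\tau(G)$ for the number of triangles. A vertex
$v$ has neighborhood $N(v)$ and degree $d(v)$. If $X\subseteq V(G)$, then
$G[X]$ is the subgraph induced by $X$, $e(X)$ is its number of edges, and
$d_X(v)=|N(v)\cap X|$. A set is \emph{complete} to $X$ if each of its
vertices is adjacent to all of $X$. The matching number of $G$ is
$\nu(G)$.

The symbols $\cup$ and $\vee$ between graphs stand for disjoint union and
join, and $kF$ consists of $k$ disjoint copies of $F$. A graph is
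\emph{$F$-free} when none of its subgraphs is isomorphic to $F$. The
\emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of the
adjacency matrix $A(G)$. By the Perron--Frobenius theorem it has a
nonnegative eigenvector, whether or not $G$ is connected.

\subsection{The spectral Tur\'an problem}

The spectral Tur\'an problem asks how large $\lambda(G)$ can be for an
$F$-free graph of order $n$. Nikiforov \cite{Nikiforov2007} solved it for
cliques. Ni, Wang and Kang \cite{NiWangKang} solved it for disjoint
cliques and large $n$. For $F=kK_3$ their extremal graph is
$K_{k-1}$ joined to a balanced complete bipartite graph.

\subsection{The Brualdi--Hoffman--Tur\'an problem}

In the Brualdi--Hoffman--Tur\'an problem the size $m$ is prescribed and
the order is free. Its first instance is Nosal's bound
$\lambda(G)\le\sqrt m$ for triangle-free graphs \cite{Nosal}. Wang, Jia
and Ni \cite{WangJiaNi} proved $\lambda(G)\le1+\sqrt{m-2}$ for
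$2K_3$-free graphs with $m\ge18$.

Das and Yamini \cite{DasYamini} extended this to $kK_3$ by an induction
that starts from \cite{WangJiaNi}. They take a spectral maximizer, exclude
cones by a resolvent estimate, and derive a defect identity at a vertex of
largest Perron coordinate. They then bound the number of non-neighbors of
that vertex and finish with a concentration argument over twin classes.
Gao, Li and Yu \cite{GaoLiYu} developed this method further, using the
theorem of \cite{DasYamini} as an input, to find the extremal graph when
$2k-1$ does not divide $m$.

A related line of work bounds $\tau(G)$ from below in terms of $m$ and
$\lambda=\lambda(G)$. Bollob\'as and Nikiforov \cite{BN} proved
$\tau(G)\ge\lambda(\lambda^2-m)/3$, Ning and Zhai \cite{NingZhai} found
the sharp count for $\lambda>\sqrt m$, and Chen, Li and Tang
\cite{ChenLiTang} proved $\tau(G)\ge m(\lambda-\sqrt m)$. We approach the
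$kK_3$ problem from this side.

\subsection{Main result}

We prove the theorem of Das and Yamini in full, with an explicit value for
their threshold $M_0(k)$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $m\ge(5k)^8$. Every $kK_3$-free graph $G$ with $m$ edges
satisfies
\[
\lambda(G)\le (k-1)+\sqrt{m-k(k-1)}.
\]
The two sides are equal if and only if $(2k-1)\mid m$ and, for some
$t\ge0$,
\[
G\cong\bigl(K_{2k-1}\vee qK_1\bigr)\cup tK_1,
\qquad q=\frac{m}{2k-1}-(k-1).
\]
\end{theorem}

From now on $r=k-1$, so the bound reads $r+\sqrt{m-r(r+1)}$.

\subsection{Why counting triangles is sufficient}

The main obstacle, pointed out in \cite{DasYamini}, is that the
$kK_3$-free graph $K_r\vee K_{c,c}$ misses the bound by only
$\Theta(m^{-1/2})$. Its triangle count shows the difference much more
clearly. The graph has $m=c^2+2rc+\binom r2$ edges and
\[
rc^2+2c\binom r2+\binom r3=rm-r(r+1)\sqrt m+O_r(1)
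\]
triangles. We shall see that any graph reaching the bound has at least
$rm-\frac r2\sqrt m-O_r(1)$ triangles. The gap has order $\sqrt m$, so we
can afford any additive error that depends only on $r$.

\subsection{Proof strategy and relation to earlier methods}

An \emph{$r$-core} of $G$ is a clique on $2r+1$ vertices that contains at
least two vertices of every triangle of $G$. The proof has three
independent steps.
\begin{enumerate}
\item A graph reaching the bound has at least $rm-\frac r2\sqrt m-O_r(1)$
triangles (Lemma~\ref{lem:many}).
\item An $(r+1)K_3$-free graph without an $r$-core has at most
$rm-r\sqrt m+O_r(1)$ triangles (Lemma~\ref{lem:few}).
\item The bound and its equality case hold for every graph with an
$r$-core (Lemma~\ref{lem:core}).
\end{enumerate}
Thus the clique is found without using an eigenvector. We need no choice
of a maximizer, edge shifting, resolvent estimate or analysis of Perron
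coordinates, and we do not assume the case $k=2$.

Several ingredients come from earlier work. Step~1 is the familiar
comparison of the second and third spectral moments, as in
\cite{LinNingWu,NingZhai}. Its conclusion is close to the inequality of
\cite{ChenLiTang}, but we need a better coefficient of $\sqrt m$ than that
inequality gives. Step~2 borrows two ideas from \cite{DasYamini}. One is
to ask whether $G-u$ has $r$ disjoint triangles, which is done there for
one vertex $u$ and here for all. The other is to recognize $K_{2r+1}$
through the Erd\H{o}s--Gallai matching bound. The greedy extension of
edges lying in many triangles is standard. Step~3 uses row sums of a
polynomial in $A(G)$, as in Ellingham and Zha \cite{EllinghamZha}, and was
suggested by a weighted identity in \cite[Lemma~2.1]{LiLiuNing}. The
contribution of this paper is the reduction to triangle counting, together
with Lemmas~\ref{lem:few} and~\ref{lem:core}.

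Section~2 contains three elementary facts, Section~3 carries out the three
steps, and Section~4 combines them.

\section{Preliminaries}

The first fact is a weak form of the Erd\H{o}s--Gallai matching theorem
\cite{ErdosGallai}. We include its short proof.

\begin{proposition}[Matching bound]\label{prop:matching}
Let $r\ge1$, and let $H$ be a graph on $n\ge1$ vertices with
$\nu(H)\le r$. Then $e(H)\le rn$, and equality forces $H\cong K_{2r+1}$.
\end{proposition}

\begin{proof}
For $n\le2r+1$ this follows from $e(H)\le n(n-1)/2$. Let $n\ge2r+2$, and
take a maximum matching, of size $\nu$. The set $U$ of unmatched vertices
is independent, and $|U|=n-2\nu\ge2$. If both ends of a matching edge have
neighbors in $U$, then they have the same single neighbor there, since
otherwise the matching could be enlarged. So each matching edge sends at
most $|U|$ edges to $U$, and
\[
e(H)\le\binom{2\nu}2+\nu(n-2\nu)=\nu(n-1)<rn.\qedhere
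\]
\end{proof}

\begin{lemma}[Target graph]\label{lem:target}
For $r\ge1$ and $q\ge0$, the graph $K_{2r+1}\vee qK_1$ is
$(r+1)K_3$-free, has $m=(2r+1)(q+r)$ edges, and has spectral radius
$r+\sqrt{m-r(r+1)}$.
\end{lemma}

\begin{proof}
Each triangle uses at least two of the $2r+1$ clique vertices, so at most
$r$ triangles are pairwise disjoint. The edge count is immediate. The
number $\rho=r+\sqrt{m-r(r+1)}$ satisfies $\rho^2=2r\rho+(2r+1)q$. Hence
the positive vector equal to $\rho$ on the clique and to $2r+1$ elsewhere
is an eigenvector for $\rho$, and $\rho$ is the spectral radius.
\end{proof}

Given $r$, call an edge \emph{heavy} if it lies in more than $3r$
triangles.

\begin{lemma}[Heavy edges]\label{lem:heavy}
In an $(r+1)K_3$-free graph, no $r+1$ heavy edges form a matching, and
every $(2r+1)$-clique whose edges are all heavy is an $r$-core.
\end{lemma}

\begin{proof}
There cannot be $r+1$ disjoint vertex sets, each a heavy edge or a
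triangle. Indeed, we could extend the heavy edges to triangles one at a
time, keeping the sets disjoint, because the other $r$ sets never occupy
more than $3r$ vertices. This gives the first assertion. If a triangle has
at most one vertex in a $(2r+1)$-clique of heavy edges, then the rest of
that clique contains $r$ disjoint heavy edges. This gives the second.
\end{proof}

\section{The triangle-counting reduction}

We begin with the lower bound on the number of triangles. No subgraph is
forbidden here.

\begin{lemma}[Many triangles]\label{lem:many}
Let $r\ge1$, and let $G$ have $m\ge(r+1)(2r+1)$ edges. If
$\lambda(G)\ge r+\sqrt{m-r(r+1)}$, then
\[
\tau(G)\ge rm-\frac r2\sqrt m-r^2(r+1).
\]
\end{lemma}

\begin{proof}
Put $y=\sqrt{m-r(r+1)}$ and $a=y-r$, so that $1\le a\le\sqrt m$. The
eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $A(G)$ satisfy
$\sum_i\lambda_i^2=2m$ and $\sum_i\lambda_i^3=6\tau(G)$. Since
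$\lambda_1\ge y+r$,
\[
\sum_{i\ge2}\lambda_i^2\le 2(y^2+r^2+r)-(y+r)^2=a^2+2r.
\]
In particular $|\lambda_i|\le a+r/a$ for $i\ge2$. Therefore
\begin{align*}
6\tau(G)&\ge(y+r)^3-\Bigl(a+\frac ra\Bigr)(a^2+2r)\\
&=6ry^2+2r^3-3ra-\frac{2r^2}a
\ \ge\ 6ry^2-3r\sqrt m.
\end{align*}
Now divide by $6$ and substitute $y^2=m-r(r+1)$.
\end{proof}

The upper bound is purely combinatorial. Put
\[
s_r=3r(3r+1),\qquad c_r=2rs_r^2.
\]

\begin{lemma}[Few triangles]\label{lem:few}
Let $r\ge0$, and let $G$ be an $(r+1)K_3$-free graph with $m$ edges.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\tau(G)\le rm+c_r$.
\item If $r\ge1$, $\sqrt m\ge rs_r$ and $G$ has no $r$-core, then
$\tau(G)\le r(m-\sqrt m)+c_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ there are no triangles. Let $r\ge1$ and
write $s=s_r$. If $\sqrt m\ge rs$, then $m/s\ge r\sqrt m$. So both (i) and
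(ii) hold for any graph satisfying
\begin{equation}\label{eq:saving}
\tau(G)\le\Bigl(r-\frac1s\Bigr)m+c_r.
\end{equation}

\smallskip
\noindent\emph{Case 1: $G-u$ is $rK_3$-free for some vertex $u$.}
Let $d=d(u)$. Part (i) for $G-u$, together with $c_{r-1}\le c_r$, gives
\[
\tau(G)\le e(N(u))+(r-1)(m-d)+c_r.
\]
If $d\ge\sqrt m$, then $e(N(u))\le m-d$ yields
$\tau(G)\le r(m-\sqrt m)+c_r$. If $d<\sqrt m$, then
$e(N(u))\le\binom d2\le m/2$ yields \eqref{eq:saving}. Either way both
assertions hold.

\smallskip
\noindent\emph{Case 2: for every vertex $v$, the graph $G-v$ has $r$
disjoint triangles.}
Let $T_v$ be the vertex set of $r$ such triangles. Then $|T_v|=3r$ and
$v\notin T_v$. Every triangle of $G$ meets $T_v$, because $G$ is
$(r+1)K_3$-free. Let $T$ be any one of these sets, and put
\[
S=T\cup\bigcup_{v\in T}T_v,\qquad\text{so that}\qquad |S|\le s.
\]
Every triangle contains some $v\in T$ and also a vertex of $T_v$. Hence
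\emph{every triangle has an edge inside $S$}.

Let $F$ be the graph on $S$ formed by the heavy edges of $G$ inside $S$.
The other edges inside $S$ lie in at most $3r\binom s2$ triangles
altogether. Each remaining triangle consists of a vertex $z$ and an edge
of $F_z:=F[N(z)\cap S]$. Thus
\begin{equation}\label{eq:count}
\tau(G)\le3r\binom s2+\sum_{z\in V(G)}e(F_z).
\end{equation}
By Lemma~\ref{lem:heavy} we have $\nu(F_z)\le r$, so
Proposition~\ref{prop:matching} gives
\begin{equation}\label{eq:local}
e(F_z)\le\theta\,d_S(z)\qquad\text{for all }z\in V(G)
\end{equation}
with $\theta=r$. If $G$ has no $r$-core, then $F$ contains no $K_{2r+1}$,
again by Lemma~\ref{lem:heavy}. In that case $e(F_z)\le r\,d_S(z)-1$
whenever $d_S(z)>0$. Since $d_S(z)\le s$, inequality \eqref{eq:local} then
holds with $\theta=r-1/s$.

Finally, $\sum_zd_S(z)=\sum_{v\in S}d(v)\le m+\binom s2$. So
\eqref{eq:count} and \eqref{eq:local} give
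\[
\tau(G)\le\theta m+4r\binom s2\le\theta m+c_r.
\]
This proves (i), and it proves \eqref{eq:saving} when $G$ has no $r$-core.
\end{proof}

It remains to treat graphs with an $r$-core. Here $m$ need not be large.

\begin{lemma}[Graphs with a core]\label{lem:core}
Let $r\ge1$, and let $G$ be a graph with $m$ edges and an $r$-core $K$.
Then
\[
\lambda(G)\le r+\sqrt{m-r(r+1)},
\]
and equality forces $G\cong(K_{2r+1}\vee qK_1)\cup tK_1$ for some
$q,t\ge0$.
\end{lemma}

\begin{proof}
Let $G'$ be obtained from $G$ by deleting the edges inside $K$. It has
$m'=m-r(2r+1)$ edges. Write $d'$ for degrees in $G'$; the symbols $N$ and
$d$ still refer to $G$. The row of $A(G)^2-2rA(G)$ indexed by $v$ has sum
\[
R_v=\sum_{w\in N(v)}\bigl(d(w)-2r\bigr).
\]
We claim that $R_v\le m'$ for every $v$.

\begin{enumerate}[label=(\alph*)]
\item Let $v\notin K$. Every edge inside $N(v)$ lies inside $K$, so $N(v)$
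is independent in $G'$. Also $d(w)-2r\le d'(w)$, with equality only for
$w\in K$. Hence $R_v\le\sum_{w\in N(v)}d'(w)\le m'$, and $R_v=m'$ forces
$N(v)\subseteq K$.

\item Let $v\in K$, and split $N(v)$ into $C=K\setminus\{v\}$ and
$L=N(v)\setminus K$. The set $L$ is independent, since $K$ is an $r$-core.
The terms of $R_v$ with $w\in C$ add up to the number of edges of $G'$
meeting $C$. As $|C|=2r$, the terms with $w\in L$ add up to at most
$\sum_{w\in L}(d(w)-d_C(w))$, which counts the edges of $G'$ meeting $L$
but not $C$. Hence $R_v\le m'$. If $R_v=m'$, then $L$ is complete to $K$
and every edge of $G'$ meets $C\cup L$.
\end{enumerate}

Let $x$ be a nonnegative eigenvector for $\lambda=\lambda(G)$ whose
coordinates add up to $1$. Then
\begin{equation}\label{eq:rows}
\lambda^2-2r\lambda=x^\top\bigl(A(G)^2-2rA(G)\bigr)\mathbf 1
=\sum_vx_vR_v\le m'.
\end{equation}
This says that $(\lambda-r)^2\le m-r(r+1)$, which proves the bound.

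Suppose that equality holds, and let $X=\{v:x_v>0\}$. By \eqref{eq:rows},
$R_v=m'$ for all $v\in X$. Since $\lambda>0$, the eigenequation shows that
each vertex of $X$ has a neighbor and that all its neighbors lie in $X$.
By (a), the set $X$ meets $K$, so it contains $K$ and all neighbors of
vertices of $K$. By (b), applied at each vertex of $K$, the set
$L=N(v)\setminus K$ is the same for all $v\in K$, and every edge meets
$K\cup L$. By (a), the vertices of $L$ have no neighbors outside $K$.
Therefore $K\cup L$ induces $K_{2r+1}\vee|L|K_1$, and all other vertices
are isolated.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=k-1$, and let $G$ be $kK_3$-free with $m\ge(5k)^8$ edges. Suppose
that
\begin{equation}\label{eq:reach}
\lambda(G)\ge r+\sqrt{m-r(r+1)}.
\end{equation}
We have $s_r<9k^2$ and $\sqrt m\ge625k^4$, so the size conditions in
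Lemmas~\ref{lem:many} and~\ref{lem:few}(ii) are met. If $G$ had no
$r$-core, these lemmas would give
\[
rm-\frac r2\sqrt m-r^2(r+1)\ \le\ \tau(G)\ \le\ rm-r\sqrt m+2rs_r^2.
\]
Then $\sqrt m\le4s_r^2+2r(r+1)<324k^4+2k^2$, a contradiction.

So $G$ has an $r$-core. By Lemma~\ref{lem:core}, equality holds in
\eqref{eq:reach} and $G\cong(K_{2k-1}\vee qK_1)\cup tK_1$. Counting edges
gives $m=(2k-1)(q+k-1)$, so $(2k-1)\mid m$ and $q$ has the stated value.
This proves the bound and the necessity of the equality condition.
Sufficiency is Lemma~\ref{lem:target}.
\end{proof}

\section{Conclusion}

The clique $K_{2k-1}$ in the extremal graph is forced by the number of
triangles alone, and two spectral moments estimate that number accurately
enough. Once the clique is known, the exact bound is a statement about row
sums.

We have not optimized the threshold $(5k)^8$; for $k=2$ the value $18$ of
\cite{WangJiaNi} is far smaller. Any valid threshold must exceed
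$\binom{3k-1}2$. Indeed, $K_{3r+2}$ is $(r+1)K_3$-free and has spectral
radius $3r+1$, which violates the bound because
$(2r+1)^2+r(r+1)>\binom{3r+2}2$.

\begin{problem}[Size threshold]
Is there an absolute constant $c$ such that the conclusion of
Theorem~\ref{thm:main} holds for all $k\ge2$ and $m\ge ck^2$?
\end{problem}

\end{document}
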